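\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand\RR{\mathbb R}
\newcommand\cF{\mathcal F}
\newcommand\id{\mathrm{id}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\vol{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Ricci curvature and Lipschitz structures]{Ricci curvature and bounded geometry for metrics generated by Lipschitz vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold with a Lie structure at infinity is known to have bounded geometry. We remove the condition on Lie brackets, allow the structural vector fields to be Lipschitz, and replace the compactification by an immersion into a Hilbert space. We prove that for the resulting class of metrics the Ricci tensor alone controls the local geometry. If it is bounded below, then balls of a uniform small radius $r$ are $(1+Cr^\alpha)$-bi-Lipschitz to Euclidean domains. If it is bounded, then the harmonic radius is positive. If its covariant derivatives are bounded too, then the manifold has bounded geometry. Conversely, every manifold of bounded geometry belongs to this class, so we obtain a necessary and sufficient condition.
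\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Much of the analysis of elliptic operators on a non-compact manifold depends on coordinate charts of uniform size. Ammann, Lauter and Nistor \cite{ALN} obtained such charts from a compactification. A Lie structure at infinity on $M_0$ consists of a compact manifold with corners $M$ with interior $M_0$, and a finitely generated projective module of vector fields on $M$. These fields are tangent to the faces, span $TM_0$, and are closed under brackets. The associated metrics are complete, and their curvature tensor $R$ is bounded with all its covariant derivatives. Under either of two further hypotheses the injectivity radius is positive \cite[Theorems 3.14 and 3.17]{ALN}, so that $M_0$ has \emph{bounded geometry}.

The conjecture that these further hypotheses are unnecessary \cite[Conjecture 3.11]{ALN} has since been settled. See Antonini, De Philippis and Gigli \cite{ADG}, who use the period bounding lemma, and Bui \cite{Bui}, who uses an integrating groupoid. Related uniform charts were constructed by Street \cite{St}, Montanari and Morbidelli \cite{MM}, and Stovall and Street \cite{SS}. All these works assume control of commutators. For a Lie structure, it is this control that bounds the full curvature tensor.

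We make no assumption on commutators. We say that a complete Riemannian $n$-manifold $N$ has an \emph{$L$-Lipschitz structure} if it can be injectively immersed in a Hilbert space so that each unit tangent vector extends to a vector field of length at most one that is $L$-Lipschitz for the ambient distance (Definition \ref{def}). The immersion may distort the metric arbitrarily. Lie structures at infinity are special cases, but in general a Lipschitz structure gives no curvature bound. We prove the following, with positive constants $c,C,\alpha$ depending only on $n$.

\begin{enumerate}[(1)]
\item If $\Ric\ge -L^2$, then for $r\le c/L$ each point has a neighborhood that is $(1+C(Lr)^\alpha)$-bi-Lipschitz to a flat ball of radius $r$ (Theorem \ref{thm.lower}).
\item If $|\Ric|\le L^2$, then the harmonic radius is at least $c/L$. If also $|\nabla\Ric|\le L^3$, then $|R|\le CL^2$ and the injectivity radius is at least $c/L$ (Theorem \ref{thm.two}).
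\item \emph{A complete manifold has bounded geometry if, and only if, it has a Lipschitz structure and $\nabla^k\Ric$ is bounded for each $k\ge0$} (Theorem \ref{thm.iff}).
\end{enumerate}

In particular, an Einstein metric generated by Lipschitz vector fields tangent to the faces of a compact manifold with corners has bounded geometry. The charts in (1) are of the kind used in \cite[Proposition 3.19]{ALN} to characterize positive injectivity radius under a two-sided bound on sectional curvature. Under a lower Ricci bound, Anderson and Cheeger \cite{AC} obtained uniform charts by assuming a lower bound on the injectivity radius. We assume no bound on the injectivity radius or the conjugate radius, and both can vanish in (1).

\begin{example}
Rescale the Eguchi--Hanson metric so that its central two-sphere shrinks. The resulting metrics are Ricci-flat, and their unit balls have volume bounded below, but their curvature blows up. So (2) does not follow from non-collapsing. It says that a Lipschitz structure also prevents curvature from concentrating.
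\end{example}

The idea behind (1) is as follows. A direction in which the ambient position changes fastest is almost minimizing for a long time. It therefore almost splits off, by the theorem of Cheeger and Colding \cite{CC}. We identify the other factor with a hyperplane section of $N$, and repeat the argument in that section. The speeds in successive sections may differ by arbitrarily large factors, so we must be able to return \emph{exactly} to a section at a controlled cost. Our proof of this last fact is by contradiction. Thus the constants are not explicit. We also do not determine the best exponent $\alpha$.

Section \ref{s1} introduces Lipschitz structures and their flows. Section \ref{s2} shows how to return to a linear section, and uses no curvature assumption. Section \ref{s3} proves (1). Section \ref{s4} proves (2) and (3), and ends with examples showing the need for the hypotheses.

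\section{Lipschitz structures}\label{s1}

\subsection{Definition and examples}
Throughout, $(N,g)$ is a connected, complete, smooth Riemannian manifold of dimension $n$, with distance $d$ and open balls $B(x,r)$.

\begin{definition}\label{def}
Let $L>0$. An \emph{$L$-Lipschitz structure} on $N$ consists of a smooth injective immersion of $N$ into a real Hilbert space $(H,|\cdot|)$, through which we regard points and tangent vectors as elements of $H$, and a set $\cF$ of vector fields on $N$ such that:
\begin{enumerate}[(i)]
\item $g(X,X)\le1$ for all $X\in\cF$, and each $g$-unit tangent vector is a value of some $X\in\cF$;
\item $|X(y)-X(z)|\le L|y-z|$ for all $X\in\cF$ and $y,z\in N$.
\end{enumerate}
\end{definition}

Translating or dilating the immersion does not affect these conditions, and $L$ may always be increased. Replacing $g$ by $r^{-2}g$ replaces $L$ by $Lr$.

\begin{example}\label{ex.corners}
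Let $M$ be a compact connected manifold with corners whose hyperfaces have defining functions. Let $X_1,\dots,X_q$ be Lipschitz vector fields on $M$, tangent to the faces, such that $\sum X_j\otimes X_j$ is smooth and positive definite on the interior $M_0$. Let $g$ be the dual metric. For a defining function $x$ we have $|X_jx|\le Cx$. Hence $\log x$ has bounded gradient, and $g$ is complete. Any embedding of $M$ in a Euclidean space, together with $\cF=\{\sum a_jX_j:\sum a_j^2\le1\}$, is a Lipschitz structure on $(M_0,g)$.

Every Riemannian manifold with a Lie structure at infinity is of this form. Indeed, embed its structural bundle $A$ isometrically in $M\times\RR^q$, project the standard basis to $A$, and apply the anchor. The bracket plays no role here.
\end{example}

\subsection{Flows}
The fields in $\cF$ are locally Lipschitz and complete. Let $G(r)$ be the set of all compositions $e^{t_1X_1}\cdots e^{t_lX_l}$ of their flows with $\sum|t_j|\le r$. This set is invariant under inversion, and scaling the $t_j$ joins each element to $\id$. For $h\in G(r)$ we have $d(y,hy)\le r$, and Gronwall's inequality gives
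\begin{equation}\label{gronwall}
|(hy-hz)-(y-z)|\le(e^{Lr}-1)|y-z|.
\end{equation}

\begin{lemma}\label{lem.flow}
We have $B(y,r)\subset G(r)y$. For any $y,z,y'\in N$ there is $z'\in N$ with
\[
d(y',z')\le d(y,z),\qquad |(z'-y')-(z-y)|\le(e^{Ld(y,z)}-1)|y'-y|.
\]
\end{lemma}

\begin{proof}
Put $d'(y,z)=\inf\{r:z\in G(r)y\}$. Choose $X_1,\dots,X_n\in\cF$ orthonormal at $y$. In normal coordinates the continuous map $t\mapsto e^{t_1X_1}\cdots e^{t_nX_n}y$ equals $t+o(|t|)$. By Brouwer's theorem, $d'(y,z)\le2\sqrt n\,d(y,z)$ for $z$ near $y$. So along a unit speed geodesic $\gamma$, the function $d'(\gamma(0),\gamma(t))$ is continuous, with upper right derivative at most $2\sqrt n$. Hence $d'\le2\sqrt n\,d$ everywhere. Following a field with value $\gamma'(t)$ now gives $d'(\gamma(t),\gamma(t+s))\le s+o(s)$, and therefore $d'\le d$.

For the second assertion, take $r>d(y,z)$ and $h\in G(r)$ with $hy=z$. Apply \eqref{gronwall} to $y'$ and $y$, and let $z'$ be a limit point of $hy'$ as $r\to d(y,z)$.
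\end{proof}

\section{Linear sections}\label{s2}

\subsection{Returning to a section}
The result of this section says that if some directions can be reached, then all their small linear combinations can be reached as well.

\begin{proposition}\label{prop.comb}
For each $n$ there are $c>0$ and an integer $K$ with the following property. Let $N$ be an $n$-manifold, smoothly and injectively immersed in a Hilbert space $H$, with $0\in N$. Let $S$ be a set of bijections of $N$ with $\id\in S=S^{-1}$. Assume that $S$ is path-connected for pointwise convergence in $H$, that $S0$ is bounded, and that
\[
|(hy-hz)-(y-z)|\le c|y-z|\qquad(h\in S,\ y,z\in N).
\]
Let $w_1,\dots,w_m$ be non-zero orthogonal vectors such that $S0$ contains a point within $c|w_j|$ of each $w_j$. Then $m\le n$. Moreover, each $a\in\operatorname{span}(w_j)$ with $|a|\le\min|w_j|$ is the orthogonal projection to this span of some $z\in S^K0$ with $|z|\le2|a|$.
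\end{proposition}

Moving the origin to $y$ and taking $S=G(t)$, we obtain the form that we shall use.

\begin{corollary}\label{cor.return}
There are $c,C>0$, depending only on $n$, with the following property. Let $N$ have an $L$-Lipschitz structure, let $y\in N$, and let $Lt\le c$. Let $w_1,\dots,w_m$ be non-zero orthogonal vectors, and $P$ the orthogonal projection onto their span. Assume that $B(y,t)$ contains, for each $j$, a point $z_j$ with $|z_j-y-w_j|\le c|w_j|$. Then $m\le n$. If $|Py|\le\min|w_j|$, there is $z\in N$ with
\[
Pz=0,\qquad d(y,z)\le Ct,\qquad |z-y|\le2|Py|.
\]
\end{corollary}

The proposition will follow from Lemmas \ref{lem.plate}--\ref{lem.step}. Our use of Brouwer's theorem is modeled on the proof that arcwise connected subgroups of Lie groups are Lie subgroups \cite{Go}. We also use that iterating a map close to a translation multiplies its displacement, which is the principle behind period bounds such as \cite{Yo}.

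\subsection{Conventions}
Suppose that the proposition is false. For each integer $i\ge2$ choose a counterexample with $c=1/i$ and $K=i$. Fix a free ultrafilter on the indices. In the rest of this section all objects depend on $i$, except those called constants. Assertions are meant for a set of indices in the ultrafilter, and $O$ and $o$ refer to limits along it. Thus for $s,t\ge0$, either $s=O(t)$ or $t=o(s)$. Estimates on a set of maps are uniform on that set.

A set of maps has \emph{bounded length} if it lies in $S^l$ for a constant $l$. For $f,h$ in such a set and $y\in N$,
\begin{equation}\label{add}
hy=h0+y+o(|y|),\qquad f^{-1}h0=h0-f0+o(|h0-f0|).
\end{equation}
These maps are uniformly bi-Lipschitz, so products and inverses of continuous families are continuous.

Let $\lambda>0$. A set $Y$ of maps is \emph{$\lambda$-small} if it has bounded length and $|h0|=O(\lambda)$ on $Y$. Products and inverses of $\lambda$-small sets are $\lambda$-small. A \emph{$\lambda$-path} is a path with $\lambda$-small image.

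\subsection{The directions present at one scale}

\begin{lemma}\label{lem.plate}
For each $\lambda>0$ there are a subspace $E\subset H$ of dimension at most $n$, a continuous map $F:E\to\bigcup_lS^l$ with $F(0)=\id$, and a constant $C_0$ with the following properties. Let $P$ and $Q$ be the projections onto $E$ and $E^\perp$.
\begin{enumerate}[(a)]
\item Every $\lambda$-path $h_t$ starting at $\id$ satisfies $Qh_t0=o(\lambda)$.
\item For every constant $M$, the set $W_M=\{F(a):|a|\le M\lambda\}$ is $\lambda$-small, and $|F(a)y-y-a|\le C_0\lambda$ whenever $|a|,|y|\le M\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\lambda$-paths $\tau_1,\dots,\tau_l$, defined on $[0,1]$, from $\id$ to maps $f_1,\dots,f_l$ such that the Gram determinant of the vectors $f_j0/\lambda$ is not $o(1)$. We allow $l=0$. Extend $\tau_j$ to $\RR$ by $\tau_j(s+k)=\tau_j(s)f_j^k$ for integers $k$. On $E=\operatorname{span}(f_j0)$ put
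\[
F\Bigl(\sum s_jf_j0\Bigr)=\tau_1(s_1)\cdots\tau_l(s_l).
\]
If $|a|\le M\lambda$, the coordinates $s_j$ of $a$ are $O(1)$. By \eqref{add}, for $|y|\le M\lambda$,
\[
|F(a)y-y-a|\le2\sum_j\max_{0\le s\le1}|\tau_j(s)0|+o(\lambda).
\]
This proves (b), with $C_0$ independent of $M$.

Apply Brouwer's theorem to $a\mapsto a+p-PF(a)0$. It shows that
\begin{equation}\label{onto}
\text{each $p\in E$ with $|p|\le M\lambda$ equals $Pf0$ for some $f\in W_{M+C_0}$.}
\end{equation}
So $P(N)$ has interior points in $E$, which forces $l\le n$. Choose $l$ maximal. Then (a) holds, since otherwise we could adjoin the path $h_t$, stopped where $|Qh_t0|$ is largest.
\end{proof}

We may replace $E$ by any subspace of the same dimension at angle $o(1)$ from it. To do so, compose $F$ with an isometry between the two subspaces that is $o(1)$-close to the identity, and increase $C_0$ by one. The sets $W_M$ do not change. We call this \emph{tilting} $E$.

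We shall use Browder's continuation theorem \cite{Br}: if $D$ is a closed Euclidean ball and $\phi:[0,1]\times D\to D$ is continuous, then $\{(t,a):\phi(t,a)=a\}$ has a connected subset meeting both $t=0$ and $t=1$.

\begin{lemma}\label{lem.lift}
Let $h_t$, $0\le t\le1$, be any path in a given $\lambda$-small set. Let $p(t)$ be a path in $E$ with $|p(t)-Ph_t0|\le M\lambda$, where $M$ is a constant, and let $\theta>0$. There is a path $(t(s),a(s))$, $0\le s\le1$, with $t(0)=0$, $t(1)=1$ and $|a(s)|\le(M+C_0)\lambda$, such that $k_s=F(a(s))h_{t(s)}$ satisfies
\[
|Pk_s0-p(t(s))|<\theta.
\]
For $s=0,1$ we have $Pk_s0=p(s)$ and $|a(s)|\le|p(s)-Ph_s0|+C_0\lambda$.
\end{lemma}

\begin{proof}
By (b), $\phi(t,a)=a+p(t)-PF(a)h_t0$ has norm at most $|p(t)-Ph_t0|+C_0\lambda$ on the ball $D\subset E$ of radius $(M+C_0)\lambda$. Browder's connected set lies in one component of the relatively open set $\{|\phi(t,a)-a|<\theta\}$. That component is path-connected. Join a fixed point with $t=0$ to a fixed point with $t=1$ inside it.
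\end{proof}

\subsection{Passing to the next scale}
Let $Z$ be a $\lambda$-small set containing $\id$. A set $Y$ is \emph{admissible} if there is a single $\lambda$-small set within which each element of $Y$ can be joined by a path to an element of $Z$. We call $Z$ a \emph{$\lambda$-base} if $Z^{-1}Z$ is admissible. In that case inverses, products and unions of admissible sets are admissible, as one sees by inverting and multiplying paths. The sets $W_M$ are admissible.

\begin{lemma}\label{lem.step}
Let $Z$ be a $\lambda$-base and $T$ an admissible set. There is $\mu\ge0$ such that
\begin{equation}\label{chord}
|Qh0|\le\mu+o(|h0|)
\end{equation}
for $h\in T$. If $\mu>0$, then the subspace $E'$ given by Lemma \ref{lem.plate} at scale $\mu$ can be tilted to contain $E$ strictly, and there is a $\mu$-base for which every $\mu$-small subset of $T$ is admissible.
\end{lemma}

\begin{proof}
Choose a constant $M_0$ with $|f0|\le M_0\lambda$ on $Z$, and put
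\[
W=W_{M_0+C_0+1},\qquad V=W^{-1}WZ,\qquad T_1=T\cup V^{-1}V.
\]
Join each element of $T_1$ to $Z$ so that the union $T_2$ of the paths is $\lambda$-small, say $|h0|\le M_1\lambda$ on $T_2$. The set $Y=W_{2M_1+C_0}T_2$ is admissible and contains $T_1$, $WZ$ and $W$. Let $|h0|\le M_2\lambda$ on $Y$, with $M_2\ge1$. Put $W'=W_{3M_2+C_0}$ and
\[
\mu=\sup\{|fh0-f'0|:\ h\in Y,\ f,f'\in W',\ Pfh0=Pf'0\}.
\]
Then $\mu=O(\lambda)$.

\emph{Step 1: \eqref{chord} holds on $Y$.} Let $v=h0\ne0$ with $h\in Y$. Put $l=\lceil\lambda/|v|\rceil$, so that $\lambda\le l|v|\le2M_2\lambda$. Starting from $f_0=\id$, choose $f_1,\dots,f_l\in W'$ with $Pf_{j+1}0=Pf_jv$. This is possible by \eqref{onto}, since inductively $|Pf_jv|\le(1+o(1))(j+1)|v|\le3M_2\lambda$. By \eqref{add} and the definition of $\mu$,
\[
|Qf_{j+1}0-Qf_j0-Qv|\le\mu+o(|v|),
\]
uniformly in $j$. Also $Qf_l0=o(\lambda)=o(l|v|)$ by (a). Sum over $j$ and divide by $l$ to get \eqref{chord}. From now on assume that $\mu>0$.

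\emph{Step 2: correcting a path.} Suppose that $|h0|=O(\mu)$ and that $h_t$ is a $\lambda$-path from $h$ to $h_1\in Z$. Apply Lemma \ref{lem.lift} with $p(t)=(1-t)Ph0$ and $\theta=o(\mu)$. We obtain a $\lambda$-path $k_s$ with $k_0=fh$ and $k_1=f'h_1$, where $f,f'\in W$. We have $Pk_10=0$ and $Pfh0=Ph0$. The latter gives $Pf0=o(\mu)$ by \eqref{add}. Since $f,k_1\in Y$, Step 1 applies to them, and altogether
\begin{equation}\label{ends}
|Pk_s0|\le|Ph0|+o(\mu),\qquad |f0|\le\mu+o(\mu),\qquad |k_10|\le\mu+o(\mu).
\end{equation}

\emph{Step 3: the new base.} Let $Z'=\{k\in V:|k0|\le3\mu\}$. For $h$ in a $\mu$-small subset of $T_1$, perform Step 2 with the chosen path in $T_2$. Then $k_s\in Y$, so $|k_s0|=O(\mu)$ by \eqref{chord} and \eqref{ends}. Thus the paths $f^{-1}k_s$ lie in one $\mu$-small set, and they join $h$ to $f^{-1}f'h_1\in Z'$. This applies to $Z'^{-1}Z'$, so $Z'$ is a $\mu$-base. It also applies to every $\mu$-small subset of $T$.

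\emph{Step 4: a new direction.} The definition of $\mu$ and \eqref{add} provide $q\in W'^{-1}W'Y$ with $q0=w+o(\mu)$, where $w\perp E$ and $\mu/2\le|w|\le\mu$. The set $\{q^{10}\}$ is admissible, and $q^{10}0=10w+o(\mu)$. Perform Step 2 with $h=q^{10}$. By \eqref{ends}, $Pk_s0=o(\mu)$ and $|k_00-k_10|\ge3\mu-o(\mu)$. Follow $k_1^{-1}k_s$ backwards from $s=1$ until $|k_1^{-1}k_s0|$ first equals $\mu$. This is a $\mu$-path from $\id$ whose endpoint sends $0$ to $\mu e'+o(\mu)$, for a unit vector $e'\perp E$.

This path is also a $\lambda$-path, so (a) gives $\mu=o(\lambda)$. Property (a) at scale $\mu$ gives $\operatorname{dist}(e',E')=o(1)$.

\emph{Step 5: the old directions persist.} Let $e\in E$ be a unit vector and $A>0$ a constant. Apply Lemma \ref{lem.lift} with $h_t=\id$, $p(t)=tA\mu e$ and $\theta=o(\mu)$. As $A\mu\le\lambda$, we have $k_s\in W$. By Step 1, $|k_s0-t(s)A\mu e|\le\mu+o(\mu)$. So $k_0^{-1}k_s$ is a $\mu$-path from $\id$, and $|k_0^{-1}k_10-A\mu e|\le2\mu+o(\mu)$. Property (a) at scale $\mu$ gives $\operatorname{dist}(e,E')\le3/A$. Since $A$ is arbitrary, this distance is $o(1)$. Hence $E'$ can be tilted to contain $E\oplus\RR e'$.
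\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.comb}]
In the counterexamples we may assume that $m\le n+1$. We also fix a vector $a\neq0$ as in the statement, for which the last assertion fails if $m\le n$. Choose $h_j\in S$ with $h_j0=w_j+o(|w_j|)$.

Consider triples $(\lambda,E,Z)$, where $E$ is as in Lemma \ref{lem.plate} and $Z$ is a $\lambda$-base, such that $|a|=O(\lambda)$ and, for each $j$, either $\{h_j\}$ is admissible or $Qw_j=o(|w_j|)$. One such triple has $\lambda=\sup_{h\in S}|h0|$ and $Z=\{\id\}$. Choose one with $\dim E$ maximal. Apply Lemma \ref{lem.step} to the set consisting of the admissible $h_j$ and of $W_M$, where $M\lambda\ge|a|+(C_0+2)\lambda$.

For each admissible $h_j$, either $\{h_j\}$ is $\mu$-small, or $\mu=o(|w_j|)$ and hence $Qw_j=o(|w_j|)$. If $|a|=O(\mu)$, then $(\mu,E',Z')$ contradicts maximality. Therefore $\mu=o(|a|)$, and $Qw_j=o(|w_j|)$ for all $j$. In particular $m\le\dim E\le n$.

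Tilt $E$ to contain all $w_j$; this preserves \eqref{chord}. By \eqref{onto} there is $f\in W_M$ with $Pf0=a$. By \eqref{chord}, $f0=a+o(|a|)$. Since $W_M$ has bounded length, $z=f0$ satisfies the last assertion of the proposition. This is a contradiction.
\end{proof}

\section{Geometry under a lower Ricci bound}\label{s3}

From now on $c,C,\alpha$ denote positive constants that depend only on $n$ and may change from line to line.

\begin{theorem}\label{thm.lower}
Let $N$ have an $L$-Lipschitz structure and satisfy $\Ric\ge-L^2$. For each $x\in N$ and $0<r\le c/L$, there is a $(1+C(Lr)^\alpha)$-bi-Lipschitz homeomorphism from an open neighborhood of $x$ onto a Euclidean ball of radius $r$, taking $x$ to the center. In particular,
\[
\vol B(x,r)\ge(1-C(Lr)^\alpha)\,\omega_nr^n,
\]
where $\omega_n$ is the volume of the Euclidean unit ball.
\end{theorem}

We first prove a Gromov--Hausdorff version, Proposition \ref{prop.GH}, and then construct the charts.

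\subsection{The almost Pythagorean theorem}
For a function $u$ put
\[
D_u(y,z)=d(y,z)^2-(u(y)-u(z))^2.
\]
The next lemma is due to Abresch and Gromoll \cite{AG} and Cheeger and Colding \cite[\S6]{CC}; see also \cite{Xu} for quantitative versions. We recall the proof because we need the errors to be powers.

\begin{lemma}\label{lem.CC}
Let $0<\theta\le c$ and $\Ric\ge-\theta^2$. Suppose that $d(x,p_\pm)\ge1/\theta$, and put
\[
\beta(y)=d(x,p_+)-d(y,p_+),\qquad e(y)=d(y,p_+)+d(y,p_-)-d(p_+,p_-).
\]
If $e(x)\le\theta$, then $e\le\theta^\alpha$ on $B(x,\theta^{-\alpha})$. If moreover $y,w,z$ lie in this ball and $d(y,w)\le|\beta(y)-\beta(w)|+\theta$, then $|D_\beta(y,z)-D_\beta(w,z)|\le\theta^\alpha$.
\end{lemma}

\begin{proof}
Write $B_r=B(x,r)$, and let $\Psi$ denote any bound of the form $C\theta^\alpha$. After rescaling by a small power of $\theta$, it suffices to obtain errors $\Psi$ on $B_1$.

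Laplacian comparison gives $\Delta\beta\ge-C\theta$ and $\Delta(\beta+e)\le C\theta$ weakly on $B_{1000}$. The Abresch--Gromoll inequality gives $e\le\Psi$ on $B_{200}$. Test $\Delta e\le C\theta$ against $\chi^2(\sup_{B_{200}}e-e)$, with $\chi$ a Lipschitz cutoff. It follows that the mean of $|\nabla e|^2$ on $B_{100}$ is at most $\Psi$.

Let $f$ be harmonic on $B_{100}$ with $\psi=f-\beta\in W_0^{1,2}$. Then $|\psi|\le200$. Testing the two differential inequalities against the negative and positive parts of $\psi$ gives
\[
\int|\nabla\psi|^2=-\int\langle\nabla\beta,\nabla\psi\rangle\le C\theta\int|\psi|+\int|\nabla e||\nabla\psi|.
\]
So the mean of $|\nabla\psi|^2$ is at most $\Psi$. The Cheng--Yau estimate gives $|\nabla f|\le C$ on $B_{50}$. By the Poincar\'e inequality and volume comparison, the oscillation of $\psi$ on $B_{20}$ is at most $\Psi$. Integrate Bochner's formula for $|\nabla f|^2-1$ against a cutoff with bounded Laplacian \cite[Theorem 6.33]{CC}. This bounds the mean of $|\Hess f|^2$ on $B_{20}$ by $\Psi$.

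We may assume that $\beta(w)\le\beta(y)$. Let $\sigma$ be a minimal unit speed geodesic from $w$ to $y$, and $\gamma_s:[0,l_s]\to N$ one from $z$ to $\sigma(s)$. Balls of radius $\rho\le1$ centered in $B_1$ have volume at least $c\rho^n\vol B_{20}$. So the segment inequality \cite[Theorem 2.11]{CC}, applied twice, allows us to move $y,w,z$ by at most $\Psi$ and arrange that
\[
\int_\sigma\bigl||\nabla f|^2-1\bigr|\le\Psi,\qquad\int\Bigl(\int_{\gamma_s}|\Hess f|\Bigr)ds\le\Psi.
\]
Since $f(y)-f(w)\ge d(y,w)-\Psi$, the first bound gives $\int_\sigma|\nabla f-\sigma'|^2\le\Psi$. For almost every $s$ we have $(l_s^2/2)'=l_s\langle\gamma_s'(l_s),\sigma'(s)\rangle$ and
\[
\bigl|l_s\langle\gamma_s'(l_s),\nabla f\rangle-f(\sigma(s))+f(z)\bigr|\le l_s\int_{\gamma_s}|\Hess f|.
\]
Hence $|\frac d{ds}D_f(\sigma(s),z)|\le C|\nabla f-\sigma'|+C\int_{\gamma_s}|\Hess f|$. Integrate in $s$, and replace $f$ by $\beta$.
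\end{proof}

\subsection{Splitting one direction at a time}
The \emph{distortion} of a map between metric spaces is the supremum of the absolute changes in distance.

\begin{proposition}\label{prop.GH}
Let $N$ have an $L$-Lipschitz structure with $L\le c$, and let $\Ric\ge-L^2$. For each $x\in N$ there is a map $b:B(x,10)\to\RR^n$ with $b(x)=0$ and distortion at most $L^\alpha$, whose image comes within $L^\alpha$ of every vector of length at most $4$.
\end{proposition}

For the proof, put $x$ at the origin of $H$ and write $B_r=B(0,r)$. Given non-zero orthogonal vectors $v_1,\dots,v_m\in H$, let $P_m$ be the projection onto their span and let $N_m=N\cap\ker P_m$. We give $N_m$ the restriction of $d$, and $\RR^m\times N_m$ the Euclidean product distance.

\begin{definition}
An \emph{$(m,\eta)$-splitting} consists of such vectors, with $|v_{j+1}|\le2|v_j|$, and a map $\Theta=(b,\pi):B_{1/\eta}\to\RR^m\times N_m$, such that:
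\begin{enumerate}[(S1)]
\item for $j\le m$ and $\eta\le t\le1$, there is $y\in B_{2t}$ with $|y-tv_j|\le\eta t|v_j|$;
\item if $m\ge1$, then $|y|\le|v_m|(d(0,y)+\eta)$ on $N_m\cap B_{1/\eta}$;
\item $\Theta(y)=(0,y)$ on $N_m\cap B_{1/\eta}$, the distortion of $\Theta$ is at most $\eta$, and its image comes within $\eta$ of every point at distance at most $1/(2\eta)$ from $(0,0)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.ind}
Let $m<n$ and $L^{1/10}\le\eta\le c$. If there is an $(m,\eta)$-splitting, then there is an $(m+1,\eta^\alpha)$-splitting.
\end{lemma}

\begin{proof}
\emph{Step 1: translations within $N_m$.} For $m\ge1$, condition (S1) and the inequalities $|v_{j+1}|\le2|v_j|$ imply the following.
\begin{quote}
(R) If $y\in N$, $|y|\le L^{-1/2}|v_m|$ and $|P_my|\le2^{-n}\eta|v_m|$, then there is $z\in N_m$ with $d(y,z)\le C\eta$ and $|z-y|\le2|P_my|$.
\end{quote}
Indeed, take the points of (S1) for $t=\eta$, and move their displacements to $y$ by Lemma \ref{lem.flow}. We get $z_j\in B(y,2\eta)$ with $|z_j-y-\eta v_j|\le(\eta+CL^{1/2})|\eta v_j|$. Now apply Corollary \ref{cor.return} with $w_j=\eta v_j$.

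It follows that for $y,z,y'\in N_m\cap B_{1/\eta}$ there is $z'\in N_m$ with
\begin{equation}\label{transl}
\begin{gathered}
d(y',z')\le d(y,z)+C_1\eta,\\
|(z'-y')-(z-y)|\le CL\,d(y,z)\,|y'-y|,
\end{gathered}
\end{equation}
where $C_1=C_1(n)$. For $m=0$ this is Lemma \ref{lem.flow}. For $m\ge1$, the point $z''$ supplied by that lemma satisfies $|z''|\le C|v_m|/\eta$ and
\[
|P_mz''|\le2L\,d(y,z)|y'-y|\le CL|v_m|/\eta^2,
\]
by (S2). As $L\le\eta^{10}$, we can apply (R) to $z''$.

\emph{Step 2: the fastest direction.} Put $\zeta=\eta^{1/4}$ and $\tau=\zeta^2$. The compact set $N_m\cap\overline B_\tau$ contains a non-zero point. This is clear for $m=0$. Otherwise, $P_m$ annihilates a non-zero tangent vector at $0$, because $m<n$. So there are points $y\ne0$ arbitrarily near $0$ in $N$ with $|P_my|\le|y|/4$. Applying (R) to such a point gives a non-zero point of $N_m\cap B_\tau$.

Let $y_*$ have maximal norm in $N_m\cap\overline B_\tau$, and put $v_{m+1}=y_*/\tau$. If $m\ge1$, (S2) gives $|v_{m+1}|\le2|v_m|$. Dilate $H$ so that $|v_{m+1}|=1$, and let $u(y)=\langle y,v_{m+1}\rangle$. We claim that
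\begin{equation}\label{upper}
|y-z|\le d(y,z)+C\zeta\qquad(y,z\in N_m\cap B_{4/\zeta}).
\end{equation}

Divide a minimal geodesic from $y$ to $z$ into the least number $l$ of pieces of length at most $\tau-(C_1+1)\eta$. Then $l\tau\le d(y,z)+C\zeta$. Apply $\pi$ to the division points. We obtain $y=y_0,\dots,y_l=z$ in $N_m\cap B_{1/\eta}$ with $d(y_j,y_{j+1})\le\tau-C_1\eta$. By \eqref{transl} with $y'=0$, and by the choice of $y_*$,
\[
|y_{j+1}-y_j|\le\tau(1+CL|y_j|).
\]
Since $Ll\tau\le CL/\zeta$ is small, this recursion gives $|y_j|\le C(|y|+1/\zeta)$. The case $y=0$ shows that all points of $N_m\cap B_{4/\zeta}$ have norm at most $C/\zeta$. So in general $|y_j|\le C/\zeta$, and $|y-z|\le l\tau(1+CL/\zeta)$. This proves \eqref{upper}.

In the other direction, for $y\in N_m\cap B_{1/\zeta}$ and $|t|\le2/\zeta$ there is $y^t\in N_m$ with
\begin{equation}\label{lower}
d(y,y^t)\le|t|+C\zeta,\qquad|y^t-y-tv_{m+1}|\le C\zeta.
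\end{equation}
To obtain it, start at $y$ and apply \eqref{transl} $\lfloor|t|/\tau\rfloor$ times, using the pair $(0,y_*)$ or $(y_*,0)$ according to the sign of $t$. Each step has length at most $\tau+C_1\eta$, so all points stay in $B_{4/\zeta}$. By \eqref{upper}, the errors in $H$ add up to at most $CL/\zeta^2+\tau$.

Put $\eta_1=\zeta^{1/3}$. By \eqref{upper} and \eqref{lower}, conditions (S1) and (S2) hold for $v_1,\dots,v_{m+1}$ with parameter $\eta_1$, and hence with any larger parameter. So (R) holds with $(m+1,\eta_1)$ in place of $(m,\eta)$. Apply it to $y^{-u(y)}$, which has norm at most $C/\zeta$ and whose projection has norm at most $C\zeta$. We obtain a map $\pi':N_m\cap B_{1/\zeta}\to N_{m+1}$ with
\begin{equation}\label{retract}
d(y,\pi'y)\le|u(y)|+C\eta_1.
\end{equation}
We take $\pi'y=y$ when $y\in N_{m+1}$.

\emph{Step 3: the section splits.} Let $p_\pm=0^{\pm2/\zeta}$, in the notation of \eqref{lower}. By \eqref{upper} and \eqref{lower},
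\[
d(0,p_\pm)=2/\zeta+O(\zeta),\quad u(p_\pm)=\pm2/\zeta+O(\zeta),\quad d(p_+,p_-)=4/\zeta+O(\zeta).
\]
Thus Lemma \ref{lem.CC} applies for every small $\theta\ge\eta_1$. Applying \eqref{upper} to $(y,p_+)$ and $(y,p_-)$ gives
\[
\beta(y)-C\zeta\le u(y)\le\beta(y)+e(y)+C\zeta\qquad(y\in N_m\cap B_{4/\zeta}).
\]
With $\theta=\eta_1$ we get $|u-\beta|\le2\eta_1^\alpha$ on $N_m\cap B_{\eta_1^{-\alpha}}$, where we may assume $\alpha\le1/2$. Now apply the lemma again, with $\theta=5\eta_1^\alpha$. It follows that there is $\gamma=\gamma(n)\in(0,1/12)$ such that, for $y,w,z\in N_m\cap B_{\eta^{-\gamma}}$,
\begin{equation}\label{pyth}
d(y,w)\le|u(y)-u(w)|+\eta_1^{1/2}\quad\Longrightarrow\quad|D_u(y,z)-D_u(w,z)|\le\eta^\gamma.
\end{equation}

By \eqref{retract}, the pair $(y,\pi'y)$ satisfies the hypothesis of \eqref{pyth}. Using this for both variables, we find
\[
|D_u(y,z)-d(\pi'y,\pi'z)^2|\le2\eta^\gamma\qquad(y,z\in N_m\cap B_{\eta^{-\gamma}/3}).
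\]
So $(u,\pi')$ has distortion at most $2\eta^{\gamma/2}$ on this set.

Next let $w\in N_{m+1}$ and $d(0,w),|t|\le\eta^{-\gamma}/10$. The point $y=w^t$ has $u(y)=t+O(\zeta)$, and $(y,w)$ satisfies the hypothesis of \eqref{pyth}. Hence $D_u(y,\pi'y)$ is within $\eta^\gamma$ of both $d(w,\pi'y)^2$ and $0$. Thus $(u,\pi')(y)$ is within $C\eta^{\gamma/2}$ of $(t,w)$.

Combining these two facts with (S3) for $\Theta$, we see that $(b,u\circ\pi,\pi'\circ\pi)$ satisfies (S3) with parameter $\eta^{\gamma/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.GH}]
The identity is a $(0,L^{1/10})$-splitting. After $n$ applications of Lemma \ref{lem.ind} we have an $(n,\eta)$-splitting with $\eta=L^\alpha\ge L^{1/10}$. Suppose that $N_n\cap B_{3/\eta}$ contains a point $w\ne0$. Corollary \ref{cor.return}, with $y=0$, $t=3/\eta$ and the vectors $v_1,\dots,v_n,w$, then gives $n+1\le n$. So there is no such point, $\pi$ is constant, and $b$ is the required map.
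\end{proof}

\subsection{Bi-Lipschitz charts}
That summable errors lead to bi-Lipschitz charts is familiar from the Reifenberg method \cite[Appendix 1]{CC2}. Here we can use distance coordinates directly.

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Let $Ls$ be small and put $\theta_s=(Ls)^\alpha$. By rescaling, Proposition \ref{prop.GH} gives for each $y\in N$ a map $b_{y,s}:B(y,10s)\to\RR^n$ with errors $\theta_ss$.

Let $\gamma_1,\gamma_2:[0,s]\to N$ be minimal unit speed geodesics from $y$, and put $q(t)=d(\gamma_1(t),\gamma_2(t))/t$. The parallelogram law gives
\[
b_{y,t}(\gamma_j(t/2))=\tfrac12b_{y,t}(\gamma_j(t))+O(\theta_t^{1/2}t).
\]
So $|q(t)-q(t/2)|\le C\theta_t^{1/2}$. Summing over $t=2^{-l}s$ yields
\begin{equation}\label{angle}
\bigl|q(s)-|\gamma_1'(0)-\gamma_2'(0)|_g\bigr|\le C\delta,\qquad\delta:=\theta_s^{1/2}.
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. Choose $p_j$ with $|b_{x,s}(p_j)-2se_j|\le\theta_ss$, and put $\rho=\theta_ss$. If $y\in B(x,\rho)$, each minimal geodesic $\gamma$ from $y$ to $p_j$ satisfies $b_{x,s}(\gamma(s))=se_j+O(\delta s)$. By \eqref{angle}, there is an orthonormal basis of $T_yN$ whose $j$-th vector is within $C\delta$ of the initial vector of every minimal geodesic from $y$ to $p_j$.

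Put $f=(d(\cdot,p_1),\dots,d(\cdot,p_n))$. Limits of minimal geodesics are minimal. Hence, in normal coordinates near $y$, the differential of $f$ is almost everywhere within $C\delta$ of a fixed isometry. So $f$ is a local homeomorphism on $B(x,\rho)$ and is locally $(1+C\delta)$-bi-Lipschitz.

By completeness, the segments of length less than $\rho/2$ issuing from $f(x)$ lift to paths from $x$ in $B(x,\rho)$. These lifts define a continuous right inverse of $f$ on the Euclidean ball of radius $\rho/4$ about $f(x)$. It is an open embedding, and it is $(1+C\delta)$-Lipschitz since the ball is convex. Its image lies in $B(x,\rho/3)$. There $f$ is $(1+C\delta)$-Lipschitz, since minimal geodesics between points of this ball stay in $B(x,\rho)$.

Finally choose $s$ so that $r=\rho/4$. Then $4Lr=(Ls)^{1+\alpha}$, so $\delta$ is a positive power of $4Lr$. The volume bound follows from the chart.
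\end{proof}

\section{Bounded geometry}\label{s4}

\subsection{Curvature and injectivity radius}
The \emph{harmonic radius} of $N$ is the supremum of the $r$ such that each point is the center of a harmonic chart onto a Euclidean ball of radius $r$ in which
\begin{equation}\label{chart}
\tfrac12(\delta_{ij})\le(g_{ij})\le2(\delta_{ij}),\qquad r|\partial g_{ij}|\le1,
\end{equation}
and in which the $C^{1/2}$ seminorm of $\partial g_{ij}$ is at most $r^{-3/2}$. We use Anderson's regularity theorem \cite[\S3]{An} in the following form. There is $\epsilon=\epsilon(n)>0$ such that a complete $n$-manifold with $|\Ric|\le\epsilon$, in which $\vol B(y,s)\ge(1-\epsilon)\omega_ns^n$ for all $y$ and all $s\le1$, has harmonic radius at least $\epsilon$.

\begin{theorem}\label{thm.two}
Let $N$ have an $L$-Lipschitz structure.
\begin{enumerate}[(i)]
\item If $|\Ric|\le L^2$, then the harmonic radius is at least $c/L$.
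\item Let $k\ge0$. If $|\nabla^j\Ric|\le L^{j+2}$ for $0\le j\le k+1$, then the injectivity radius is at least $c/L$, and $|\nabla^kR|\le C(n,k)L^{k+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale so that $L$ is a sufficiently small constant depending on $n$. Theorem \ref{thm.lower} verifies the volume hypothesis of Anderson's theorem, which gives (i).

In harmonic coordinates, $g^{ab}\partial_a\partial_bg_{ij}=-2\Ric_{ij}+q_{ij}(g,\partial g)$, with $q_{ij}$ quadratic in $\partial g$. Suppose that $g$ is bounded in $C^{l+1,1/2}$, where $0\le l\le k$. The hypotheses of (ii) then bound the components $\Ric_{ij}$ in $C^{l+1}$. Schauder's estimates bound $g$ in $C^{l+2,1/2}$ on a smaller ball. Induction from $l=0$ gives the bounds on $R,\dots,\nabla^kR$.

Finally, a bound on $|R|$ and a lower bound on the volumes of unit balls give a lower bound on the injectivity radius that depends only on these bounds and on $n$ \cite[\S4]{CGT}.
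\end{proof}

\subsection{The converse}

\begin{lemma}\label{lem.conv}
Suppose that each point of $N$ is the center of a smooth chart onto a Euclidean ball of radius $r$ in which \eqref{chart} holds. Then $N$ has a $(C/r)$-Lipschitz structure.
\end{lemma}

\begin{proof}
We may assume that $r=1$. Fix a smooth function $\chi:\RR^n\to[0,1]$ that equals $1$ on the ball of radius $1/4$ and is supported in the ball of radius $1/3$. Choose a maximal $\frac1{10}$-separated set $\{x_j\}$, with charts $\phi_j$ centered at its points, and put $\chi_j=\chi\circ\phi_j$. If $y\in\operatorname{supp}\chi_j$, then $x_j$ lies in the chart centered at $y$. So at most $C$ of the supports contain any given point. Define
\[
\iota=(\chi_j,\chi_j\phi_j)_j:N\longrightarrow\ell^2.
\]
This is a smooth immersion. As the Christoffel symbols are bounded, $|d\iota|+|\nabla d\iota|\le C$.

Given $y$, choose $j$ with $\chi_j(y)=1$. If $|\iota y-\iota z|\le1/2$, then $z$ lies in the $j$-th chart and $|\phi_j(y)-\phi_j(z)|\le2|\iota y-\iota z|$. Hence
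\[
\min\{1,d(y,z)\}\le C|\iota y-\iota z|.
\]

Extend a unit vector at $x$ to a field $Y$ with constant coefficients in the chart $\phi$ centered at $x$, and put $X=(\chi\circ\phi)Y/|Y|_g$. Then $|X|_g\le1$ and $|\nabla X|\le C$. So $d\iota(X)$ and its derivative are bounded, and its values at $y$ and $z$ differ by at most $C\min\{1,d(y,z)\}$. Take $\cF$ to be the set of all these fields.
\end{proof}

\begin{theorem}\label{thm.iff}
Let $N$ be a complete connected Riemannian manifold.
\begin{enumerate}[(i)]
\item If $\Ric$ is bounded, then $N$ has positive harmonic radius if, and only if, it has a Lipschitz structure.
\item $N$ has bounded geometry if, and only if, it has a Lipschitz structure and $\nabla^k\Ric$ is bounded for each $k\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' parts follow from Theorem \ref{thm.two}, since for each $k$ we may increase $L$ until its hypotheses hold. The ``only if'' parts follow from Lemma \ref{lem.conv}, applied to harmonic charts in (i) and to normal charts in (ii).
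\end{proof}

\begin{corollary}
A metric $g$ as in Example \ref{ex.corners} has bounded geometry if, and only if, $\nabla^k\Ric$ is bounded for each $k\ge0$. In particular, it has bounded geometry if it is Einstein.
\end{corollary}

For a Lie structure at infinity, the Koszul formula shows that $\nabla^k\Ric$ extends smoothly to $M$ as a tensor on the structural bundle \cite[Corollary 3.3]{ALN}. So the corollary contains the bounded geometry theorems of \cite{ALN,ADG,Bui}.

\subsection{Examples}

\begin{example}
\emph{The lower Ricci bound cannot be omitted from Theorem \ref{thm.lower}.} On $\RR^2$ declare $\partial_x$ and $a(x)\partial_y$ orthonormal, where $a(x)=\sin^2x+e^{-x^2}$. These fields are bounded and Lipschitz. For $0<r<1$ and an integer $j$, the ball of radius $5r$ about $(j\pi,0)$ contains the rectangle $|x-j\pi|\le r$, $|y|\le r\sin^2r$. The area of this rectangle is $2r\sin^2r\int_{j\pi-r}^{j\pi+r}dx/a$, which tends to infinity with $j$. So there are no uniform bi-Lipschitz charts.
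\end{example}

\begin{example}
\emph{Bounded Ricci curvature does not suffice for a positive injectivity radius.} On $\RR^4$ let
\[
g=dx^2+dy^2+e^{2\phi}ds^2+e^{-2\phi}dt^2,\qquad\phi(x,y)=\sum_{j\ge2}\phi_j(x-3j,y).
\]
Here $\phi_j=\chi(x,y)(x^2-y^2)\log(x^2+y^2+1/j)$, and $\chi$ is a cutoff supported in the unit disc and equal to $1$ near the origin. The functions $\phi$, $|d\phi|$ and $\Delta\phi$ are bounded. So the frame $\partial_x,\partial_y,e^{-\phi}\partial_s,e^\phi\partial_t$ defines a Lipschitz structure. In this frame $\Ric$ is block diagonal with blocks $-2\,d\phi\otimes d\phi$, $-\Delta\phi$ and $\Delta\phi$, so it is bounded. An $s$-line over $(3j,0)$ is a geodesic. Along it $\partial_x$ is parallel, and the $xs$-plane has curvature $2\log j$. Thus the conjugate radius is zero.
\end{example}

\begin{example}
\emph{Lipschitz continuity cannot be weakened to log-Lipschitz continuity.} Give $\RR^2\setminus\{0\}$ a metric that is Euclidean outside a disc and for which $\rho\partial_\rho$ and $\log(1/\rho)\partial_\vartheta$ are orthonormal near the origin, in polar coordinates. These two fields have modulus of continuity $O(s\log(1/s))$. With $t=\log(1/\rho)$, the metric near the origin is $dt^2+t^{-2}d\vartheta^2$. It is complete, and its curvature $-2/t^2$ is bounded with all derivatives. But the end collapses, so the injectivity radius is zero.
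\end{example}

\end{document}
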